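# Quantized Displacement of Trapped Fractional Chern Insulators at Nonzero Energy Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sideways motion of an atomic cloud under a force is a leading probe of fractional Chern insulators (FCIs) in optical lattices. In a harmonic trap, the evidence for its quantization comes from ground-state simulations of about ten atoms, and the signal mixes the incompressible core with the compressible shells around it. We show that confining the force to a strip through the core removes the shells, and we prove an error bound valid for every initial state. If the uniform system has a stable gap, a pulse of duration $\tau$ transfers $\nu=2\pi\sigma_{xy}$ atoms per flux quantum, up to an error of order $\tau(\varepsilon+1/L)+\tau^{-r}$ for any $r$. Here $L$ is the width of the core and $\varepsilon$ its excess energy per site. Neither equilibrium nor a gap of the trapped system is required. For free fermions the result is unconditional, whereas the center-of-mass drift under a uniform force keeps a finite bias in arbitrarily wide traps.

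---

*Introduction.*—In an optical lattice, the Hall conductivity usually has to be inferred from images of the atoms. Without interactions, the drift of the cloud transverse to a force yields the Chern number [1,2]. Motruk and Na [3] extended this idea to a $\nu=1/2$ FCI in a harmonic trap by simulating up to ten bosons, and Repellin, Léonard and Goldman [4] did so for a box. The drift has since been measured for a few-atom Pfaffian state [5].

Larger clouds face two obstacles. First, a harmonic trap surrounds the core with compressible shells whose response is not quantized [6]. In the open geometry of Ref. [3], the signal must be normalized by an estimated cloud width, and it declines for slow driving. Second, a large cloud is never prepared in its ground state, and Ref. [3] does not quantify the effect of temperature or heating.

Existing theorems do not cover this situation. Quantized transport is established for gapped ground states on a torus [7–9]. Response theory extends to gapless edges if the state is assumed to be close to the bulk ground state [10] or locally gapped [11]. At temperature $T>0$ and driving time $\tau$ in two dimensions, it is proved for weakly interacting fermions with $T\ll\tau^{-4}$ [12], and for weakly interacting spins with $T$ roughly below $\tau^{-2}$ [13]. Neither class contains an FCI.

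In this Letter, we modify the displacement protocol so that the shells drop out, and we bound its error by a single property of the initial state, the energy of the core. The bound holds in any stable gapped phase, Abelian or not, and for arbitrary states. For thermal states it needs only $T\ll\tau^{-1}$.

*Model and method.*—We consider bosons or fermions on sites $z=(x,y)$ with finite on-site dimension $d$ and occupations $n_z\in\{0,\dots,n_{\max}\}$. The Hamiltonian $H=\sum_Zh_Z$ is periodic and has finite range $\ell_0$, and each term conserves the atom number $N$. The main example is the hardcore Harper-Hofstadter model of Ref. [3],

$$H=-\sum_{x,y}\left(b^\dagger_{x+1,y}b_{x,y}+e^{i\pi x/2}\,b^\dagger_{x,y+1}b_{x,y}+\mathrm{H.c.}\right).\tag{1}$$

We measure a perturbation $F=\sum_ZF_Z$, with Hermitian number-conserving terms, by

$$\|F\|_\alpha=\max_z\sum_{Z\ni z}(1+\operatorname{diam}Z)^\alpha\|F_Z\|.\tag{2}$$

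Our only hypothesis concerns the uniform system.

**(S)** *There are $\alpha,\lambda,\Delta>0$ and an integer $q$ such that, on every large $L\times L$ torus commensurate with $H$ and for every $F$ with $\|F\|_\alpha\le\lambda$, the $q$ lowest levels of $H-\mu N+F$ lie in an interval of length $\Delta$ and are separated from all other levels by at least $\Delta$.*

This is the usual meaning of lying inside a gapped topological phase, and it has been proved for classes of frustration-free models [14]. For the bosons of Eq. (1) it is an assumption, supported by numerical evidence for a gapped doublet [15]. Let $c$ be the Chern number of the $q$ levels under twisted boundary conditions [7], and set $\nu=c/q$. The bosonic Laughlin phase has $c=1$ and $q=2$.

The atoms occupy a finite lattice $\Lambda$, with

$$K_\Lambda=\sum_{Z\subset\Lambda}h_Z+\sum_{z\in\Lambda}(V_z-\mu)n_z .$$

The *core* is a square $S=\{-2w<x,y\le2w\}\subset\Lambda$ of commensurate side $L=4w$ on which $|V_z|\le\lambda/(4n_{\max})$. Outside $S$ the potential is arbitrary. For a harmonic trap $V_z=k|z|^2/2$ we can take $L\propto k^{-1/2}$. This is proportional to $N^{1/2}$ when $kN$ is held fixed, as in Ref. [3].

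For an initial state $\rho$, the excess energy per site of the core is

$$\varepsilon=\frac{\operatorname{Tr}\rho K_S-\min\operatorname{spec}K_S}{L^2},\tag{3}$$

where $K_S$ contains the terms of $K_\Lambda$ inside $S$.

*Quantized displacement.*—Define the clipped coordinate $\chi(u)=\max(-w,\min(u,w))$ and

$$X=\sum_z\chi(x)n_z,\qquad Y=\sum_z\chi(y)n_z .\tag{4}$$

These are crossed switch functions, as in the mathematical theory of the Hall conductance [16]. Up to a multiple of $N$, the quantity $Q=X/2w$ is the number of atoms to the right of a vertical cut, averaged over the $2w$ central cuts. Its change is the averaged pumped charge of Ref. [3].

Fix a smooth $g\ge0$ supported in $(0,1)$ with $\int g=1$. The protocol has three steps, and the trap stays on throughout.

1. Apply the potential $-E(t)Y$ with $E(t)=(\theta/\tau)\,g(t/\tau)$. The force acts only on the strip $|y|\le w$. Choose $2w\theta=2\pi m$ with $m$ an integer and $1/2\le\theta\le2$, a range that contains the impulses used in Ref. [3].
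2. Measure $Q$ at a random time $t\in(\tau,2\tau)$, drawn with density $g(t/\tau-1)/\tau$.
3. Subtract the mean of $Q$ obtained without the force, and call the difference of the means $\Delta Q$.

For a stationary state, step 3 simply subtracts the initial value. The normalization $m$ is set by the applied potential, so no bulk density or cloud width has to be estimated.

**Theorem.** *Assume (S). There are $v$ and $L_0$, and for every integer $r\ge1$ a constant $C$, such that for $L\ge L_0$, $1\le\tau\le L/(32v)$ and every initial state,*

$$\left|\frac{\Delta Q}{m}-\nu\right|\le C\left[\tau\left(\varepsilon+\frac1L\right)+\tau^{-r}\right].\tag{5}$$

*The constants do not depend on $L$, $\tau$, $\Lambda$, $V$ or the state.*

For $\varepsilon+1/L\le1$ and any $0<\delta<1$, the choice $\tau=(\varepsilon+1/L)^{-\delta}$ with $r\ge1/\delta$ gives, for large $L$,

$$|\Delta Q/m-\nu|\le C_\delta\,(\varepsilon+1/L)^{1-\delta}.\tag{6}$$

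The parameter $\varepsilon$ is controlled in the cases of experimental interest:

- For a ground state of $K_\Lambda$, $\varepsilon\le C/L$. The signal is then quantized throughout the window $1\ll\tau\ll L$, and its error can be made $O(N^{-1/2+\delta})$.
- For a Gibbs state of $K_\Lambda$, $\varepsilon\le Ts_0+C/L$, where $s_0\le\ln d$ is the entropy per site of the core.
- For any state with energy $W$ above the ground state of $K_\Lambda$, $\varepsilon\le W/L^2+C/L$. This covers imperfect ramps and heating during preparation.

The exponent of $\varepsilon$ in Eq. (6) cannot exceed one when $\nu\ne0$. Mixing the ground state with the empty lattice, with weight $u$, gives $\varepsilon=O(u+1/L)$ and reduces the signal by exactly the fraction $u$.

The proof, given in the Supplemental Material, has three ingredients. First, the finite propagation speed confines the signal to the region where the forced strip crosses the measured cuts. That region lies inside the core, which can therefore be closed into a torus. Second, stability of the gap bounds every extensive observable that preserves the ground space by the excess energy. Third, in a suitably dressed frame, both the heating rate and the unquantized current are observables of this kind, up to a time derivative that steps 2 and 3 remove. The pulse thus amplifies the excess energy by at most a constant factor, and the spurious current is at most proportional to that energy.

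The same proof applies to the cylinder of Ref. [3] with circumference $L$. There one replaces $\chi(y)$ by $y$ and inserts the flux $L\theta=2\pi m$ uniformly.

*Comparison to Chern insulator of free fermions.*—For free fermions, hypothesis (S) is not needed. Equation (5) holds whenever $\mu-V_z$ stays inside one band gap on $S$, at a fixed distance from its edges. Then $\nu$ is the total Chern number of the bands below that gap.

This case also shows why the force should be confined. Take Eq. (1) for fermions and let the pulse act on the whole trapped ground state, with the impulse $\theta=\pi/4$ of Ref. [3]. The standard estimator [1,4] is $\nu_{\rm cm}=2\pi n_b\,\Delta x_{\rm cm}/\theta$, with bulk density $n_b=1/4$. For $k\to0$ at fixed $kN$, followed by $\tau\to\infty$, we find

$$\nu_{\rm cm}\to1-\frac{\pi^2\,\mathcal C}{4kN},\qquad \mathcal C\ge\frac{5}{288(1+\sqrt3)},\tag{7}$$

provided the Fermi energy at the trap center lies in the first gap. Here $\mathcal C$ is a covariance between band energy and Berry curvature. It enters because the metallic shell fills the band unevenly.

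All three free-fermion sizes in the open geometry of Ref. [3] have $kN=0.528$. Along that sequence the limit of $\nu_{\rm cm}$ is at most $0.971$. Enlarging the cloud and slowing the drive therefore leave a finite bias, while $\Delta Q/m$ tends to one in the same limit.

*Conclusion.*—A force confined to a strip makes the displacement of a trapped FCI a measurement with a provable error. The error vanishes with the inverse size and the excess energy density of the core, almost linearly in both, whatever happens in the shells.

The result has limits. For fractional phases it is conditional on (S), which is stronger than a bare gap. It controls the mean pumped charge, whereas Refs. [10–13] control general local observables in their settings. We have not evaluated the constants, so the bound does not replace simulations of a few atoms. Unbounded occupations and heating by an external source during the pulse are not treated.

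---

## Supplemental Material

Constants, including those implied by $O(\cdot)$, depend only on $H$, $\mu$, $g$, $r$ and the constants in (S). Since all observables conserve $N$, we may assume that the initial state commutes with $N$.

### GAP AND ENERGY BOUND

Close $S$ into a torus, keeping the potential. This adds to $K_S$ terms that cross the seams, of total norm $O(L)$. Extend $\chi$ from $(-2w,2w]$ by $\chi(u+L)=\chi(u)+2w$. For each term, lift its support to $\mathbb Z^2$ and define

$$h_Z(\kappa,\phi)=e^{-i\Phi}h_Ze^{i\Phi},\qquad \Phi=\sum_{z\in Z}[\kappa\chi(x)+\phi\chi(y)]\,n_z .$$

Number conservation makes this independent of the lift. Let $K(\kappa,\phi)$ be the resulting torus Hamiltonian, including $\sum_z(V_z-\mu)n_z$.

Shifting $\kappa$ or $\phi$ by $\pi/w$ conjugates $K$ by $e^{i\pi X/w}$ or $e^{i\pi Y/w}$, with $X$ and $Y$ restricted to $S$. These unitaries preserve the norms (2). For $|\kappa|,|\phi|\le\pi/w$ and large $L$, the twist has norm at most $\lambda/4$, and so does the potential. Hence the conclusion of (S) holds for $K(\kappa,\phi)+F$, for all $\kappa$ and $\phi$, whenever $\|F\|_\alpha\le\lambda/2$.

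Let $P(\kappa,\phi)$ project onto the $q$ lowest levels of $K(\kappa,\phi)$, and write $\bar O=\operatorname{Tr}(PO)/q$. The family is gauge equivalent to boundary twists $(2w\kappa,2w\phi)$, and $V$ can be switched off without closing the gap. Therefore

$$\int_0^{\pi/w}\!d\kappa\int_0^{\pi/w}\!d\phi\;i\operatorname{Tr}P[\partial_\phi P,\partial_\kappa P]=2\pi c,\tag{S1}$$

which also fixes the sign of $c$.

**Lemma 1.** *If $[F,P]=0$, then*

$$\pm(F-\bar F)\le\frac{2\|F\|_\alpha}{\lambda}\,(K-\bar K+\Delta).\tag{S2}$$

*Proof.* For $|u|\le u_0=\lambda/(2\|F\|_\alpha)$, let $P_u$ project onto the $q$ lowest levels of $K+uF$. The gap stays open, so $P_u$ is continuous in $u$. It commutes with $P$ because $K+uF$ does. Thus $\operatorname{Tr}PP_u$ is a continuous integer, equal to $q$, and $P_u=P$.

The $q$ lowest levels therefore have mean $\bar K+u\bar F$, and none lies more than $\Delta$ below this mean. Hence $K+uF\ge\bar K+u\bar F-\Delta$. Take $u=\mp u_0$. ∎

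Relative bounds on block-diagonal perturbations are a standard tool for proving stability [14]. Lemma 1 uses the implication in the opposite direction.

### SLOW DRIVING OF LOW-ENERGY STATES

Put $\eta=1/\tau$, $s=\eta t$ and $\phi(s)=\theta\int_0^sg$, and write $K=K(\kappa,\phi(s))$.

We use the following known tools [17,18]. There is a bounded real function $f$, decaying faster than any power, with $i\omega\int f(u)e^{i\omega u}du=1$ for $|\omega|\ge\Delta$. Define

$$\mathcal LO=i[K,O],\qquad \mathcal IO=\int f(u)\,e^{iKu}Oe^{-iKu}\,du .$$

These maps commute, and $\mathcal L\mathcal I$ is the identity on the off-diagonal blocks with respect to $P$. In particular, $O-\mathcal L\mathcal IO$ commutes with $P$. Differentiating $[K,P]=0$ gives

$$\partial_sP=i[B,P],\qquad \partial_\kappa P=i[A,P],$$

with $B=-\mathcal I\partial_sK$ and $A=-\mathcal I\partial_\kappa K$.

Call an operator family *local* if it and each of its $(\kappa,s)$ derivatives has every norm (2) bounded, uniformly in $L$, $\kappa$, $s$ and $\eta\le1$. Starting from $K$, the following operations produce local families [17,18]: sums, commutators, derivatives, the map $\mathcal I$, and conjugation by $e^{iuG}$ with $|u|\le1$ and $G$ previously constructed. A local family has operator norm $O(L^2)$.

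Let $\rho(t)$ evolve under $K$ from an arbitrary torus state, and define

$$\mathcal E_0=\operatorname{Tr}\rho(0)K(\kappa,0)-\bar K(\kappa,0)+\Delta .$$

Let $M_\theta$ be the average of $\int_0^t\operatorname{Tr}\rho\,\partial_\kappa K\,dt'$ over the readout time $t$. Let $M_0$ be the same quantity without the force.

**Lemma 2.** *There is a state-independent function $\Gamma(\kappa)$, whose mean over $[0,\pi/w]$ is $2wm\nu$, such that*

$$M_\theta-M_0=\Gamma(\kappa)+O(\tau\mathcal E_0+\tau^{-r}L^2).\tag{S3}$$

*Proof. Step 1: dressing.* This step follows Bachmann, De Roeck and Fraas [18]. We construct unitaries $U_j$ with

$$U_j^\dagger KU_j-i\eta U_j^\dagger\partial_sU_j=K-\eta B+\eta D_j+\eta^jR_j,\tag{S4}$$

where $D_j$ and $R_j$ are local and $[D_j,P]=0$. Outside the support of $g$ we will have $U_j=1$ and $D_j=R_j=0$.

Start with $U_1=1$, $D_1=0$ and $R_1=B$. Given $U_j$, set $G_j=-\mathcal IR_j$ and $U_{j+1}=U_je^{i\eta^jG_j}$. By Taylor's formula with integral remainder, the right side of (S4) changes by $-\eta^j\mathcal L\mathcal IR_j$ plus $\eta^{j+1}$ times a local family. The induction therefore continues with

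$$D_{j+1}=D_j+\eta^{j-1}(R_j-\mathcal L\mathcal IR_j).$$

Fix $j=r+2$, drop the index, and define

$$\Pi=UPU^\dagger,\qquad \tilde K=UKU^\dagger,$$

$$\tilde H=K-\eta^jURU^\dagger,\qquad \tilde A=UAU^\dagger-i(\partial_\kappa U)U^\dagger .$$

Write $\nabla O=\partial_tO+i[\tilde H,O]$. Equation (S4) and the definitions of $A$ and $B$ give

$$\nabla\Pi=0,\qquad \partial_\kappa\Pi=i[\tilde A,\Pi].\tag{S5}$$

Define the deviation from the dressed ground space by

$$\langle\!\langle O\rangle\!\rangle=\operatorname{Tr}\rho(t)O-\operatorname{Tr}(\Pi O)/q .$$

The state $\rho$ evolves under $K$ and $\Pi$ evolves under $\tilde H$. These Hamiltonians differ by $\eta^j$ times a local family, so every local $O$ obeys

$$\frac{d}{dt}\langle\!\langle O\rangle\!\rangle=\langle\!\langle\nabla O\rangle\!\rangle+O(\eta^jL^2).\tag{S6}$$

Let $\mathcal E(t)=\langle\!\langle\tilde K\rangle\!\rangle+\Delta\ge0$. Applying Lemma 1 to $U^\dagger OU$ gives

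$$|\langle\!\langle O\rangle\!\rangle|\le C\mathcal E(t)\quad\text{for local }O\text{ with }[O,\Pi]=0.\tag{S7}$$

*Step 2: energy.* Since $[\tilde K,\Pi]=0$ and $\nabla\Pi=0$, the operator $\nabla\tilde K$ commutes with $\Pi$. By (S4),

$$\nabla\tilde K=\eta\,U\left(\partial_sK+i[D-B,K]\right)U^\dagger,$$

which is $\eta$ times a local family. Equations (S6) and (S7) then give $|\dot{\mathcal E}|\le C\eta\mathcal E+C\eta^jL^2$. By Grönwall's inequality,

$$\mathcal E(t)\le C(\mathcal E_0+\eta^{j-1}L^2)\qquad(0\le t\le2\tau).\tag{S8}$$

*Step 3: current.* Differentiate $\nabla\Pi=0$ with respect to $\kappa$ and use (S5). This shows that the local family $\partial_\kappa\tilde H+\nabla\tilde A$ commutes with $\Pi$. Apply (S7) and (S8) to it, apply (S6) to $\tilde A$, and use $\|\partial_\kappa(K-\tilde H)\|=O(\eta^jL^2)$. Integrating in time gives

$$\int_0^t\operatorname{Tr}\rho\,\partial_\kappa K\,dt'=\frac1q\int_0^t\operatorname{Tr}\Pi\,\partial_\kappa\tilde H\,dt'-\langle\!\langle\tilde A\rangle\!\rangle_t+\langle\!\langle A\rangle\!\rangle_0+O(\tau\mathcal E_0+\eta^rL^2).\tag{S9}$$

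The same formula holds for $\theta=0$. The term $\langle\!\langle A\rangle\!\rangle_0$ is identical in the two runs and cancels.

For $t\ge\tau$, the Hamiltonian is constant and $\tilde A=A$. Split

$$A=\left[A-(\mathcal L\mathcal I)^rA\right]+\mathcal L^r(\mathcal I^rA).$$

The bracket is local and commutes with $P$, so (S7) and (S8) bound its contribution. The second term contributes $\frac{d^r}{dt^r}\langle\!\langle\mathcal I^rA\rangle\!\rangle$. After $r$ integrations by parts against the readout density, its average is $O(\eta^rL^2)$.

This proves (S3), with $\Gamma$ the readout average of the first term on the right of (S9), minus its value at $\theta=0$.

*Step 4: the mean of $\Gamma$.* We use the geometric argument of Refs. [7,19]. From $i\partial_t\Pi=[\tilde H,\Pi]$ and $\partial_\kappa\Pi=[[\partial_\kappa\Pi,\Pi],\Pi]$,

$$\operatorname{Tr}\Pi\,\partial_\kappa\tilde H=\partial_\kappa\operatorname{Tr}\Pi\tilde H+i\operatorname{Tr}\Pi[\partial_t\Pi,\partial_\kappa\Pi].$$

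Under $\kappa\to\kappa+\pi/w$, all the operators are conjugated by one fixed unitary. The first term therefore integrates to zero over a period. The second integrates to the Berry flux of $\Pi$ through $[0,\pi/w]\times[0,t]$.

Scaling all the $G_j$ to zero deforms $\Pi$ into $P$. This deformation is trivial at time $0$ and at times $t\ge\tau$, and it respects the periodicity in $\kappa$. By Stokes' theorem it does not change the flux. Since $\theta=m\pi/w$, Eq. (S1) shows that the flux is $2\pi cm$, and it vanishes for $\theta=0$. The mean of $\Gamma$ is thus $(w/\pi)\,2\pi cm/q=2wm\nu$. ∎

### FROM THE TORUS TO THE TRAP

A gauge transformation, which leaves $X$ unchanged, replaces the driven Hamiltonian by $e^{-i\phi Y}K_\Lambda e^{i\phi Y}$. Then

$$\dot X=\sum_Zj_Z,\qquad j_Z=i[h_Z(0,\phi),X].$$

Only terms within $|x|\le w+\ell_0$ contribute.

On the torus, choose the initial state $e^{-i\kappa X}\rho_Se^{i\kappa X}$, where $\rho_S$ is the reduced state of the core. Undoing this conjugation makes the state, the Hamiltonian and the terms of $\partial_\kappa K$ agree with those of the trap away from the seams. The seam terms have norm $O(L)$, so

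$$\mathcal E_0\le\varepsilon L^2+CL\quad\text{for every }\kappa.\tag{S10}$$

We use the Lieb-Robinson bound in the following form [20]. Consider two Hamiltonians, each made of twisted terms of $H$ and arbitrary on-site potentials, that agree within distance $\ell$ of $Z$. Their Heisenberg evolutions of $j_Z$ differ in norm by at most $Ce^{vt-\ell}$, where $v$ depends only on $H$. In our time window, $vt\le2v\tau\le w/4$.

Divide the current terms into two groups.

- If $Z$ meets the band $|y|\le3w/2$, it lies at least $w/2-O(1)$ from the seams. Its expectations in the trap and on the torus agree up to $Ce^{-w/4}$, with or without the force. There are $O(w^2)$ such terms.
- Otherwise, $Z$ lies at a distance $\ell\ge w/2-O(1)$ from the forced strip. In either geometry, its expectations with and without the force differ by at most $Ce^{w/4-\ell}$. These differences sum to $O(we^{-w/4})$, whatever the size of $\Lambda$.

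Integrating over time gives, for every $\kappa$,

$$2w\,\Delta Q=M_\theta-M_0+O(\tau w^2e^{-w/4}).$$

The left side does not depend on $\kappa$. Averaging over $\kappa$ and using Lemma 2 with (S10) yields

$$2w\,\Delta Q=2wm\nu+O\!\left(\tau(\varepsilon L^2+L)+\tau^{-r}L^2\right).$$

Dividing by $2wm=\theta L^2/8\pi$ proves the theorem. ∎

To obtain the three estimates of $\varepsilon$, let $\rho'$ be the product of a pure ground state of $K_S$ and the reduced state of $\rho$ outside $S$. The terms coupling the two regions have norm $O(L)$, so

$$\operatorname{Tr}(\rho-\rho')K_\Lambda\ge\varepsilon L^2-CL.$$

The left side is at most $W$, which gives the first and third estimates. For a Gibbs state, subadditivity shows that the entropy of $\rho$ exceeds that of $\rho'$ by at most $s_0L^2$. Since $\rho$ minimizes the free energy, the left side is at most $Ts_0L^2$.

### FREE FERMIONS

*The theorem without (S).* Suppose $\mu-V_z$ stays at distance at least $\gamma$ from the edges of one band gap throughout $S$. Without the potential, the twisted torus spectrum is contained in the bulk bands. The one-particle spectrum of $K(\kappa,\phi)$ therefore avoids $(-\gamma,\gamma)$, and we take $q=1$ and $\Delta=\gamma$.

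Apart from this gap, the proof used (S) only through Lemma 1, and every operator to which that lemma was applied is now quadratic. Let $F$ be quadratic with one-particle matrix $F^{(1)}$. If $F$ commutes with $P$, it creates no particle-hole pairs. With $N_{\rm ex}$ the number of particles plus holes,

$$\pm(F-\bar F)\le\|F^{(1)}\|N_{\rm ex}\le\|F^{(1)}\|\,(K-\bar K)/\gamma .$$

The Schur test gives $\|F^{(1)}\|\le C\|F\|_2$. This replaces Lemma 1, and the rest of the proof is unchanged.

*Band data.* The Bloch Hamiltonian of Eq. (1) is $-h$, where $h=T_x+T_y+\mathrm{H.c.}$ The $4\times4$ unitaries obey $T_xT_y=iT_yT_x$ and $T_{x,y}^4=e^{4ip_{x,y}}$. Put $u=\cos4p_x+\cos4p_y$. The characteristic polynomial of $h$ is $\zeta^4-8\zeta^2+4-2u$, with roots $\pm e_1$ and $\pm e_2$, where $e_1>e_2\ge0$.

The traces $t_{ab}=\operatorname{Im}\operatorname{Tr}(h^a\,\partial_{p_x}h\,h^b\,\partial_{p_y}h)$ are antisymmetric in $a,b$ and vanish for odd $a+b$. Expanding in $T_x$ and $T_y$ gives $t_{02}=16$ and $t_{13}=16(2-u)$. The projector onto the eigenvalue $\zeta$ is

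$$P_\zeta=\frac{(\zeta^3-8\zeta)+(\zeta^2-8)h+\zeta h^2+h^3}{4\zeta^3-16\zeta}.$$

It follows that $\operatorname{Im}\operatorname{Tr}(P_{e_1}\partial_{p_x}h\,P_\zeta\,\partial_{p_y}h)$ vanishes for $\zeta=-e_1$ and equals $-(4\pm2e_1e_2)/(e_1^2-e_2^2)$ for $\zeta=\pm e_2$. The usual sum over bands then gives the energy and Berry curvature of the lowest band,

$$e(u)=-\sqrt{4+\sqrt{12+2u}},\qquad \Omega(u)=\frac{\sqrt2\,(6-u)}{(6+u)^{3/2}}.\tag{S11}$$

We orient the axes so that $\Omega>0$. Its Brillouin-zone average is $2/\pi$, corresponding to Chern number one.

*Uniform force.* We use two standard one-particle limits. First, as $k\to0$ at fixed $kN$, Weyl's law gives the occupation $(2\pi/k)[\mu-e(p)]$ per element $d^2p/(2\pi)^2$ of the magnetic Brillouin zone, when $\mu$ lies in the first gap. Hence $\mu-\langle e\rangle=2kN/\pi$, where brackets denote the zone average. The trap force on the cloud is $O(\sqrt k)$ and drops out of the dynamics at fixed $\tau$. For $kN=0.528$, $\mu$ lies between $-2.50$ and $-2.27$, inside the first gap.

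Second, by the one-particle adiabatic theorem, the pulse displaces a Bloch state by [21]

$$\int\partial_{p_x}e(p+\phi\hat y)\,dt+\int_0^\theta\Omega(p+\phi\hat y)\,d\phi+O(1/\tau).$$

The first term is odd in $p_x$ and averages to zero. The function $\phi\mapsto\langle e(p)\,\Omega(p+\phi\hat y)\rangle$ is even and has period $\pi/2$, so its mean over $[0,\pi/4]$ equals its mean over a full period. This gives the limit in Eq. (7), with

$$\mathcal C=\operatorname{Cov}\!\left(e(a+b),\,\Omega(a+b')\right),$$

where $a$, $b$ and $b'$ are cosines of independent uniform angles.

The Taylor series of both functions in (S11) converge for $|u|\le2$. Their coefficients of order $l\ge1$ have sign $(-1)^l$, because $\Omega$ and $-e'$ are completely monotone on $(-6,6)$. The binomial expansion shows that $\operatorname{Cov}((a+b)^l,(a+b')^{l'})$ vanishes for odd $l+l'$ and is nonnegative otherwise. Every term of the double series for $\mathcal C$ is therefore nonnegative. Keeping only $l=l'=1$,

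$$\mathcal C\ge e'(0)\,\Omega'(0)\,\langle a^2\rangle=\frac{1}{4\sqrt3\,(1+\sqrt3)}\cdot\frac{5}{12\sqrt3}\cdot\frac12=\frac{5}{288(1+\sqrt3)} .$$

This completes the derivation of Eq. (7).

---

### References

[1] A. Dauphin and N. Goldman, Phys. Rev. Lett. **111**, 135302 (2013).

[2] M. Aidelsburger *et al.*, Nat. Phys. **11**, 162 (2015).

[3] J. Motruk and I. Na, Phys. Rev. Lett. **125**, 236401 (2020), arXiv:2005.09860.

[4] C. Repellin, J. Léonard, and N. Goldman, Phys. Rev. A **102**, 063316 (2020).

[5] J. Kwan *et al.*, arXiv:2606.12409.

[6] F. N. Ünal, E. J. Mueller, and M. Ö. Oktel, Phys. Rev. A **94**, 053604 (2016).

[7] Q. Niu, D. J. Thouless, and Y.-S. Wu, Phys. Rev. B **31**, 3372 (1985).

[8] M. B. Hastings and S. Michalakis, Commun. Math. Phys. **334**, 433 (2015).

[9] S. Bachmann, W. De Roeck, M. Fraas, and M. Lange, arXiv:2006.13301.

[10] J. Henheik and S. Teufel, arXiv:2012.15239.

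[11] J. Henheik and T. Wessel, arXiv:2410.10809.

[12] R. L. Greenblatt, M. Lange, G. Marcelli, and M. Porta, arXiv:2211.16836.

[13] J. Henheik, M. Lemm, and T. Wessel, arXiv:2610.25249.

[14] S. Bravyi, M. B. Hastings, and S. Michalakis, J. Math. Phys. **51**, 093512 (2010); S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013).

[15] A. S. Sørensen, E. Demler, and M. D. Lukin, Phys. Rev. Lett. **94**, 086803 (2005); M. Hafezi, A. S. Sørensen, E. Demler, and M. D. Lukin, Phys. Rev. A **76**, 023613 (2007).

[16] J. E. Avron, R. Seiler, and B. Simon, Commun. Math. Phys. **159**, 399 (1994).

[17] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. **309**, 835 (2012).

[18] S. Bachmann, W. De Roeck, and M. Fraas, Commun. Math. Phys. **361**, 997 (2018), Sec. 4; for fermions, D. Monaco and S. Teufel, arXiv:1707.01852.

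[19] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

[20] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).

[21] H. M. Price and N. R. Cooper, Phys. Rev. A **85**, 033620 (2012).
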